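\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title[Existence Threshold and Relaxation Rates for 3-Wave Equations]{The Existence Threshold and Sharp Relaxation Rates for 3-Wave Kinetic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isotropic 3-wave kinetic equation with a convex interaction weight growing like $\omega^\gamma$, $\gamma\ge1$. Acoustic waves in dimension $d$ correspond to $\gamma=d-1$. Staffilani and Tran constructed global weak solutions for $\gamma<2$ and compactly supported data. We prove that the threshold for existence is exactly $\gamma=3$. For $\gamma<3$, which includes $d=3$, every nonnegative $L^1$ datum has a global strong $L^1$ solution. For $\gamma\ge3$ there is no nonzero weak solution, even locally in time. Below the threshold we obtain algebraic relaxation rates, with optimal exponents for power weights. For $1<\gamma<3$ we show that the Kolmogorov--Zakharov law holds, as a two-sided time-averaged bound, whenever energy is lost. For $d=2$ we prove global uniqueness and conservation of energy for finite-energy data.
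\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wave turbulence theory describes the spectrum of a weakly nonlinear wave field by a kinetic equation. Its central prediction is that resonant interactions carry energy to high frequencies along a power law, the Kolmogorov--Zakharov (KZ) spectrum. The physical theory is presented in \cite{Naz,ZLF}, and a rigorous derivation of a wave kinetic equation is given in \cite{DH}.

This paper concerns the isotropic 3-wave kinetic equation
\begin{equation}\label{3wave}
\partial_tf=\mathcal Q[f],\qquad f(0,\cdot)=f_0,
\end{equation}
for $f=f(t,\omega)\ge0$, $\omega>0$. With $f_j=f(\omega_j)$, the collision operator is
\begin{equation}\label{Q}
\begin{aligned}
\mathcal Q[f](\omega)={}&\iint_{(0,\infty)^2}\delta(\omega-\omega_1-\omega_2)U(\omega_1)U(\omega_2)(f_1f_2-ff_1-ff_2)\dd\omega_1\dd\omega_2\\
&-2\iint_{(0,\infty)^2}\delta(\omega_2-\omega-\omega_1)U(\omega_1)U(\omega_2)(f_1f-f_1f_2-ff_2)\dd\omega_1\dd\omega_2 .
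\end{aligned}
\end{equation}
The weight $U(\omega)=\omega^{d-1}$ gives the model of acoustic turbulence in dimension $d$ treated in \cite{ZLF}.

The closest earlier work is that of Staffilani and Tran \cite{ST}. They discovered a family of convex entropies for the weights $U(\omega)=\omega^\rho(1+\omega)^{-\beta}$ with $\rho\ge1$ and $\gamma:=\rho-\beta\ge1$. Under the further restriction $\gamma<2$, and for compactly supported data, they used these entropies to construct global weak solutions. They also showed that these solutions tend to zero in $L^1_{\rm loc}((0,\infty))$, without a rate. For $d=3$, Soffer and Tran \cite{SoT} had constructed solutions whose energy is a measure on the compactified half-line $[0,\infty]$. They proved that the energy accumulates at $\omega=\infty$, with a rate $t^{-1/2}$. Energy cascade for mixed 3- and 4-wave equations is studied in \cite{ST2}. Global strong solutions for 3-wave equations with exponentially damped kernels are obtained in \cite{HST}.

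We settle the existence question for the whole family of weights above: \emph{nonzero solutions exist if and only if $\gamma<3$}. In that range the datum only needs to be integrable, and the equation holds in $L^1$. For $d=3$ these solutions satisfy
\[
\int_0^\infty\omega^3f(t,\omega)\dd\omega\le5\,\|f_0\|_{L^1}^{1/4}\,t^{-3/4},
\]
even when the initial energy is infinite, and the exponent $3/4$ is optimal. We also prove that the high-frequency tail of a solution that loses energy has exactly the KZ size in time average.

The existence proof rests on a Hamilton--Jacobi inequality for the truncated energy $E(t,R)=\int\min(\omega,R)Uf\dd\omega$, namely
\[
\partial_tE+2R\,U(R)\,(\partial_RE)^2\le0 .
\]
This inequality bounds the tail of a solution by the KZ tail, on which the collision integral converges at infinity precisely when $\gamma<3$. Truncated energies were used as test functions by Escobedo, Mischler and Perthame \cite{EMP} to prove gelation and tail estimates for the Smoluchowski equation (see also \cite{Fou}), and for \eqref{3wave} in \cite{SoT}. Local compactness comes from the entropies of \cite{ST}.

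Nonexistence needs a different argument. For the Smoluchowski equation, the classical nonexistence results come from a contradiction between instantaneous gelation and conservation of mass \cite{CdC,vD}. The threshold for stationary solutions is found in \cite{FLNV}. Here we must exclude time-dependent solutions that may lose energy, possibly in short bursts. We do so with a moving test function that reaches infinite frequency at a Lebesgue point in time of the relevant moments.

Our uniqueness results are partial. We prove global uniqueness for $\gamma=1$ and finite energy, and uniqueness up to the blow-up of a moment for $1<\gamma\le2$. Uniqueness after that time, and for $2<\gamma<3$, remains open.

\section{Settings and main results}

We assume throughout that $U\in C^1([0,\infty))\cap C^2((0,\infty))$ is convex, that
\begin{equation}\label{U1}
U(0)=0,\qquad U(x)>0\quad\text{and}\quad xU'(x)\le CU(x)\quad\text{for }x>0,
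\end{equation}
and that, for some $\gamma\ge1$,
\begin{equation}\label{U2}
\ell^{-\gamma}U(\ell z)\longrightarrow z^\gamma\quad\text{in }C^2_{\rm loc}((0,\infty))\quad\text{as }\ell\to\infty .
\end{equation}
The main examples are the following.
\begin{itemize}
\item[{\bf (Case A)}] The power weights $U(x)=x^\gamma$, $\gamma\ge1$.
\item[{\bf (Case B)}] The weights $U(x)=x^\rho(1+x)^{-\beta}$ with $\rho\ge1$ and $\gamma=\rho-\beta\ge1$. They are convex because
\[
U''(x)=x^{\rho-2}(1+x)^{-\beta-2}\bigl[\rho(\rho-1)+2\rho(\gamma-1)x+\gamma(\gamma-1)x^2\bigr].
\]
\end{itemize}

We write $g=Uf$ and $L^1=L^1((0,\infty))$. Integrals without limits are over $(0,\infty)$ in each frequency variable, and $\iint K\,gg$ stands for $\iint K(x,y)g(x)g(y)\dd x\dd y$. We set
\[
m=\int f_0,\qquad M(t)=\int g(t),\qquad N(t,R)=\int_R^\infty g(t),\qquad E(t)=\int xg(t,x)\dd x .
\]
Thus $E$ is the energy. An \emph{entropy density} is a convex function $e\in C^1([0,\infty))$ with $e\ge0$ and $e(0)=0$. As in \cite{ST}, the associated entropy is $\mathcal E_e[f]=\int e(Uf)/U$. For a test function $\varphi$, with $\psi=U\varphi$, we define
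\begin{align}
V(x,y)&=U(x+y)+\operatorname{sgn}(x-y)\,U(|x-y|),\notag\\
H_\varphi(x,y)&=\psi(x+y)+\psi(|x-y|)-V(x,y)\varphi(x)-V(y,x)\varphi(y).\label{H}
\end{align}
The kernel $H_\varphi$ is symmetric, and on $\{x>y\}$ it is the kernel used in \cite{ST}.

\begin{definition}\label{def}
Let $0<T\le\infty$. A nonnegative measurable $f\in C([0,T);w\text{-}L^1_{\rm loc}((0,\infty)))$ is a \emph{weak solution} of \eqref{3wave} if, for all $\varphi\in C_c^2((0,\infty))$ and $0\le t<T$,
\begin{equation}\label{weak}
\int g(t)\varphi=\int Uf_0\,\varphi+\int_0^t\iint H_\varphi\,gg\dd s,
\end{equation}
the last integral being absolutely convergent. It is a \emph{strong solution} if, in addition, $f_0\in L^1$ and $\int_0^tM^2\dd s<\infty$ for all $t<T$. It is \emph{global} if $T=\infty$.
\end{definition}

The word ``strong'' is justified by Lemma~\ref{lem:strong}: the gain and loss terms of such a solution are separately integrable, and \eqref{3wave} holds in $L^1$.

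\begin{theorem}[Existence threshold]\label{thm1}\leavevmode
\begin{itemize}
\item[(i)] If $\gamma<3$, then \eqref{3wave} has a global strong solution for every nonnegative $f_0\in L^1$.
\item[(ii)] If $\gamma\ge3$, then for every $T>0$ the only weak solution on $[0,T)$ is $f\equiv0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Relaxation]\label{thm2}
Let $\gamma<3$ and let $f$ be any global strong solution.
\begin{itemize}
\item[(i)] $f\in C([0,\infty);L^1)$, and $\mathcal E_e[f(t)]$ is nonincreasing for every entropy density $e$.
\item[(ii)] $M(t)\le(m/2t)^{1/2}$ for $t>0$, and $\|f(t)\|_{L^1}\to0$ as $t\to\infty$.
\item[(iii)] If $\gamma>1$, then $E(t)<\infty$ for $t>0$, and $E(t)\to0$ as $t\to\infty$. In Case A,
\begin{equation}\label{rate}
E(t)\le\Bigl(1+\frac4{(\gamma-1)^2}\Bigr)\,m^{\frac{\gamma-1}{2\gamma}}\,t^{-\frac{\gamma+1}{2\gamma}} .
\end{equation}
\item[(iv)] In Case A both exponents are optimal. For a suitable $f_0\in L^1$ and some $c>0$, every global strong solution satisfies, for large $t$,
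\[
M(t)\ge c\,t^{-\frac12}(\log t)^{-2},\qquad E(t)\ge c\,t^{-\frac{\gamma+1}{2\gamma}}(\log t)^{-2}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Energy cascade and uniqueness]\label{thm3}
Let $\gamma<3$ and let $f$ be a global strong solution with $f_0\ne0$. Then $E$ is nonincreasing, and the following hold.
\begin{itemize}
\item[(i)] If $\gamma=1$ and $E(0)<\infty$, then $E$ is constant, and $f$ is the only strong solution with datum $f_0$.
\item[(ii)] If $1<\gamma\le2$ and $\int x^3g(0)<\infty$, then $\int x^3g(t)$ first blows up at a time $T_*\in(0,\infty)$. On $[0,T_*)$, $E$ is constant and $f$ is the only strong solution with datum $f_0$.
\item[(iii)] If $2<\gamma<3$, then $E$ is strictly decreasing on $[0,\infty)$.
\item[(iv)] If $1<\gamma<3$, there is $c=c(U)>0$ such that, for $0<s<t$ and $\Delta=E(s)-E(t)$,
\begin{equation}\label{KZ}
c\Delta\le\liminf_{R\to\infty}R^{\gamma+1}\!\int_s^t\!N(\tau,R)^2\dd\tau\le\limsup_{R\to\infty}R^{\gamma+1}\!\int_s^t\!N(\tau,R)^2\dd\tau\le\frac\Delta2 .
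\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The acoustic model is therefore globally solvable for $d=2,3$ and has no nonzero solution for $d\ge4$. It is asserted in \cite[Remark 1]{ST} that the transfer of energy to infinity prevents global $L^1_{\rm loc}$ weak solutions when $d=3$. Theorem~\ref{thm1} shows that it does not. The solutions constructed in \cite{ST} have bounded $M$, so they are strong, and Theorems~\ref{thm2} and~\ref{thm3} apply to them.
\end{remark}

\begin{remark}
In Case A, the KZ spectrum with energy flux $P$ is a constant multiple of $P^{1/2}\omega^{-3(\gamma+1)/2}$, which is $P^{1/2}\omega^{-9/2}$ for $d=3$; see \cite{ZLF}. For this spectrum $R^{\gamma+1}N(R)^2$ is a constant multiple of $P$. Thus \eqref{KZ} recovers both the KZ exponent and the dependence of the amplitude on the flux.
\end{remark}

\section{Entropy structures and flux estimates}

\subsection{Gain and loss terms}
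By convexity, \eqref{U1} and \eqref{U2}, we have $U(x)\le xU'(x)$, $U(2x)\le CU(x)$ and $U'(2x)\le CU'(x)$ for $x>0$. For $x\ge1$, $U(x)$ and $U'(x)$ are comparable to $x^\gamma$ and $x^{\gamma-1}$, respectively. Since $V(x,y)=\int_{y-x}^{y+x}U'(|z|)\dd z$ and $U'$ is nondecreasing,
\begin{equation}\label{V}
\max\{2U(x),\,xU'(y)\}\le V(x,y)\le2xU'(x+y).
\end{equation}
For $x>y$, formula \eqref{H} can also be written as
\begin{equation}\label{H2}
H_\varphi(x,y)=\sum_\pm U(x\pm y)\bigl[\varphi(x\pm y)-\varphi(x)\bigr]-V(y,x)\varphi(y).
\end{equation}
Integrating out the Dirac masses in \eqref{Q} gives $\mathcal Q[f]=\Gamma[g]-\A[g]f$, where
\begin{align*}
\Gamma[g](x)&=2\int_0^{x/2}g(y)g(x-y)\dd y+2\int_x^\infty g(y)g(y-x)\dd y,\\
\A[g](x)&=2\int V(x,y)g(y)\dd y .
\end{align*}
Note that $\int\psi\,\Gamma[g]=\iint[\psi(x+y)+\psi(|x-y|)]\,gg$. In particular $\|\Gamma[g]\|_{L^1}=2M^2$.

We treat solutions and their approximations together. Let $\theta:(0,\infty)\to[0,1]$ be measurable. We call $f\ge0$ a \emph{$\theta$-solution} on $[0,T)$ if $f_0\in L^1$ and, for all $t<T$, we have $\int_0^tM^2<\infty$ and
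\begin{equation}\label{mild}
f(t)=f_0+\int_0^t\bigl(\theta\,\Gamma[g]-\A[g]f\bigr)\dd s\qquad\text{a.e. on }(0,\infty).
\end{equation}

\begin{lemma}\label{lem:strong}
Every strong solution is a $\theta$-solution with $\theta\equiv1$. For every $\theta$-solution, $\Gamma[g]$ and $\A[g]f$ belong to $L^1((0,t);L^1)$ for $t<T$, and $f\in C([0,T);L^1)$. Moreover,
\begin{equation}\label{lower}
f(t,x)\ge f_0(x)\exp\Bigl(-\int_0^t\A[g](s,x)\dd s\Bigr),
\end{equation}
and, if $\psi=U\varphi$ is bounded, measurable and nonnegative,
\begin{equation}\label{test}
\int g(t)\varphi\le\int g(s)\varphi+\int_s^t\iint H_\varphi\,gg\dd\tau,\qquad 0\le s<t<T .
\end{equation}
Equality holds in \eqref{test} if $\theta=1$ on the support of $\varphi$.
\end{lemma}

\begin{proof}
Let $f$ be strong and $0\le\varphi\in C_c^2((0,\infty))$. The first two terms of \eqref{H} are bounded, hence integrable against $gg\dd s$. By absolute convergence in \eqref{weak}, so are the last two, which have the same sign. Thus $\A[g]f$ is integrable on $(0,t)\times K$ for compact $K\subset(0,\infty)$, and \eqref{weak} is \eqref{mild} with $\theta\equiv1$, tested against $U\varphi$.

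For a $\theta$-solution, $f(t)\ge0$ gives $\int_0^t\A[g]f\dd s\le f_0+\int_0^t\Gamma[g]\dd s\in L^1$. The remaining claims follow from \eqref{mild}, Fubini's theorem and $0\le\theta\Gamma[g]\le\Gamma[g]$.
\end{proof}

In the rest of this section $f$ is a $\theta$-solution.

\subsection{The entropy inequality}
The following proof uses the convexity argument of \cite[Section 3]{ST}. The bound $V\ge2U$ yields a dissipation term that does not degenerate on the diagonal.

\begin{lemma}\label{lem:entropy}
For every entropy density $e$ and $0\le s<t<T$,
\begin{equation}\label{entropy}
\mathcal E_e[f(t)]+2\int_s^tM(\tau)\int g\,e'(g)\dd x\dd\tau\le\mathcal E_e[f(s)].
\end{equation}
In particular, for $e(r)=r$,
\begin{equation}\label{mass}
\|f(t)\|_{L^1}+2\int_0^tM^2\dd\tau\le m .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $e'$ by $\min(e',j)$ and letting $j\to\infty$ by monotone convergence, we may assume that $e'$ is bounded. As $e'\ge0$, Lemma~\ref{lem:strong} gives
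\[
\frac{\mathrm d}{\mathrm dt}\mathcal E_e[f]\le\int e'(g)\bigl(\Gamma[g]-\A[g]f\bigr).
\]
Put $e^*(v)=ve'(v)-e(v)\ge0$. Convexity gives $ue'(v)\le e(u)+e^*(v)$, so
\begin{align*}
\int e'(g)\Gamma[g]\le{}&2\iint_{y<x/2}g(y)\bigl[e(g(x-y))+e^*(g(x))\bigr]\\
&+2\iint_{y>x}g(y)\bigl[e(g(y-x))+e^*(g(x))\bigr].
\end{align*}
In the two terms containing $e$, take $x-y$ and $y-x$, respectively, as the new variable $x$. Their domains become $\{y<x\}$ and $\{y>x\}$. Enlarge the domain of the first $e^*$ term to $\{y<x\}$. Since $e(v)+e^*(v)=ve'(v)$, we obtain $\int e'(g)\Gamma[g]\le2M\int ge'(g)$. Finally, $\A[g]f\ge4Mg$ by \eqref{V}.
\end{proof}

\subsection{The energy flux}
We first extend \eqref{test} to unbounded $\psi$.

\begin{lemma}\label{lem:trunc}
Let $\varphi\ge0$ be such that $\psi=U\varphi$ is nondecreasing, and put $\varphi^K=\min(\psi,K)/U$. Then
\begin{equation}\label{trunc}
H_{\varphi^K}(x,y)\le H_\varphi(x,y)\one_{\{\psi(x)<K\}}\qquad\text{for }x>y .
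\end{equation}
If moreover $H_\varphi\le0$, then for $0\le s<t<T$,
\begin{equation}\label{mono}
\int g(t)\varphi+\int_s^t\iint|H_\varphi|\,gg\dd\tau\le\int g(s)\varphi .
\end{equation}
\end{lemma}

\begin{proof}
If $\psi(x)\ge K$, then $H_{\varphi^K}\le2K-KV(x,y)/U(x)\le0$ by \eqref{V}. If $\psi(x)<K$, then $\varphi^K=\varphi$ at $x$ and $y$, while $\varphi^K\le\varphi$ everywhere. This proves \eqref{trunc}. Now use $\varphi^K$ in \eqref{test} and let $K\to\infty$ by monotone convergence.
\end{proof}

For $\varphi=1$ and $x>y$ we have $H_\varphi=-V(y,x)$, and for $\varphi(x)=x$ we have $H_\varphi=0$. Hence $M$ and $E$ are nonincreasing, with values in $[0,\infty]$. Together with \eqref{mass}, this gives
\begin{equation}\label{M}
M(t)\le\Bigl(\frac m{2t}\Bigr)^{1/2},\qquad 2\int_s^t\iint_{x>y}V(y,x)\,gg\dd\tau\le M(s).
\end{equation}

Next let $\varphi_R(x)=\min(x,R)$. For $x>y$, rearranging \eqref{H2} gives
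\begin{equation}\label{HR}
-H_{\varphi_R}=V(y,x)\bigl[\varphi_R(x)+\varphi_R(y)-\varphi_R(x+y)\bigr]+U(x-y)\bigl(y-|x-R|\bigr)_+ ,
\end{equation}
since $2\varphi_R(x)-\varphi_R(x+y)-\varphi_R(x-y)=(y-|x-R|)_+$. The square bracket lies in $[0,\min(y,R)]$, so $H_{\varphi_R}\le0$. We define the truncated energy and its flux by
\[
E(t,R)=\int g(t)\varphi_R,\qquad\Pi(t,R)=\iint|H_{\varphi_R}|\,gg .
\]

\begin{lemma}\label{lem:flux}
For $0<s<t<T$ and $R>0$,
\begin{equation}\label{HJ}
2RU(R)\int_s^tN(\tau,R)^2\dd\tau\le\int_s^t\Pi(\tau,R)\dd\tau\le E(s,R)-E(t,R).
\end{equation}
The second inequality is an equality if $\theta\equiv1$. Moreover, for $\Lambda>0$,
\begin{equation}\label{avg}
\frac1\Lambda\int_\Lambda^{2\Lambda}\Pi(\tau,R)\dd R\le C\iint_{x>y,\ x>\Lambda/2}y\min(y,\Lambda)\,U'(x)\,gg,
\end{equation}
where $C$ depends only on $U$.
\end{lemma}

\begin{proof}
If $x>y>R$, the bracket in \eqref{HR} equals $R$, and $V(y,x)\ge2U(R)$. This gives the first inequality in \eqref{HJ}. The second is \eqref{mono}.

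Suppose $\theta\equiv1$. Then \eqref{test} is an equality for $\varphi(x)=\varphi_R(x)\chi(x/K)$, where $0\le\chi\le1$ is a smooth compactly supported cut-off equal to $1$ near $0$. These functions satisfy $|\varphi|+|x\varphi'|\le C_R$ uniformly in $K$. By \eqref{H2} and \eqref{V}, for $x>y$,
\[
|H_\varphi|\le C_R\Bigl(y\frac{U(2x)}x+y\frac{U(x-y)}{x-y}+V(y,x)\Bigr)\le C_R'V(y,x).
\]
By \eqref{M}, we may let $K\to\infty$ by dominated convergence.

For \eqref{avg}, let $x>y$ and $R\in[\Lambda,2\Lambda]$. The kernel \eqref{HR} vanishes if $x+y\le R$, so we may assume $x>\Lambda/2$. Its first term is at most $CyU'(x)\min(y,\Lambda)$. Its second term vanishes unless $x-y<2\Lambda$, and then $U(x-y)\le U(2\Lambda)\le C\Lambda U'(x)$. Finally, the average of $(y-|x-R|)_+$ over $R\in[\Lambda,2\Lambda]$ is at most $\min(y^2/\Lambda,y)$.
\end{proof}

Since $N=\partial_RE$, estimate \eqref{HJ} is the Hamilton--Jacobi inequality of the introduction. It implies a bound of Hopf--Lax type.

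\begin{lemma}\label{lem:HL}
If $\gamma>1$, then for all $0<t<T$ and $r>0$,
\begin{equation}\label{HL}
E(t)\le r\Bigl(\frac mt\Bigr)^{1/2}+\frac1t\Bigl(\int_r^\infty\frac{\mathrm dx}{\sqrt{xU(x)}}\Bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<s<t$ and $r<R$. For $\tau\in[s,t]$ we have
\[
E(t,R)\le E(\tau,R)\le E(\tau,r)+(R-r)N(\tau,r).
\]
Combining this with \eqref{HJ} at the frequency $r$, we find
\[
Z(\tau):=E(t,R)-E(s,r)+2rU(r)\int_s^\tau N(\sigma,r)^2\dd\sigma\le(R-r)N(\tau,r).
\]
If $Z(s)>0$, then $Z'\ge2rU(r)(R-r)^{-2}Z^2$ a.e.\ on $[s,t]$. Integrating $Z'/Z^2$ gives
\begin{equation}\label{step}
E(t,R)-E(s,r)=Z(s)\le\frac{(R-r)^2}{2rU(r)(t-s)},
\end{equation}
and this is trivial if $Z(s)\le0$.

Take a partition $r=r_0<\dots<r_J=R$ and put $d_j=(r_{j+1}-r_j)(r_jU(r_j))^{-1/2}$. Divide $[s,t]$ into $J$ consecutive intervals with lengths proportional to $d_j$, and apply \eqref{step} to $r_j<r_{j+1}$ on the $j$-th interval. Summing gives
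\[
E(t,R)-E(s,r)\le\frac{(\sum_jd_j)^2}{2(t-s)} .
\]
Refine the partition and then let $R\to\infty$. Finally take $s=t/2$ and use $E(s,r)\le rM(s)$ together with \eqref{M}.
\end{proof}

The restriction $\gamma<3$ enters the existence proof only through the next lemma.

\begin{lemma}\label{lem:tail}
Let $\gamma<3$, let $f$ be a global $\theta$-solution with $m\le\bar m$, and let $T_0,b>0$. There are $\kappa=\kappa(\gamma)>0$ and $C=C(U,\bar m,T_0)$ such that
\begin{equation}\label{tail}
\int_0^{T_0}\int_R^\infty(1+U')\,g\dd x\dd t\le CR^{-\kappa}\qquad\text{for }R\ge1 .
\end{equation}
There is also a finite function $\varepsilon$, depending only on $U,\bar m,T_0,b$, with $\varepsilon(0^+)=0$ and
\begin{equation}\label{loss}
\int_s^t\sup_{x\le b}\A[g](\tau,x)\dd\tau\le\varepsilon(t-s)\qquad\text{for }0\le s<t\le T_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $t\le T_0$ and $R\ge1$. By \eqref{HJ} and the Cauchy--Schwarz inequality,
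\[
\int_t^{2t}N(\tau,R)\dd\tau\le C\bigl(t\,E(t,R)\bigr)^{1/2}R^{-\frac{\gamma+1}2}.
\]
If $\gamma>1$, then \eqref{HL} with $r=(T_0/t)^{1/(2\gamma)}\ge1$ gives $E(t)\le Ct^{-\frac{\gamma+1}{2\gamma}}$. The right-hand side is then at most $Ct^{\frac{\gamma-1}{4\gamma}}R^{-\frac{\gamma+1}2}$. If $\gamma=1$, then $E(t,R)\le RM(t)$ bounds it by $Ct^{1/4}R^{-1/2}$. Summing over $t=2^{-j}T_0$, $j\ge1$, we obtain
\[
\int_0^{T_0}N(\tau,R)\dd\tau\le CR^{1-\gamma-\kappa},
\]
with $\kappa=(3-\gamma)/2$ if $\gamma>1$ and $\kappa=1/2$ if $\gamma=1$. Since $1+U'(x)\le Cx^{\gamma-1}$ for $x\ge1$, summing over the intervals $[2^jR,2^{j+1}R]$ gives \eqref{tail}.

By \eqref{V}, $\sup_{x\le b}\A[g]\le C_b\int(1+U')g$. By \eqref{mass} and \eqref{tail}, the left-hand side of \eqref{loss} is therefore at most
\[
C_b\inf_{R\ge1}\Bigl[(1+U'(R))\sqrt{\bar m(t-s)}+CR^{-\kappa}\Bigr]=:\varepsilon(t-s).\qedhere
\]
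\end{proof}

\section{Approximated equations}

Let $\gamma<3$ and $0\le f_0\in L^1$. We use an absorbing cut-off, in which waves created above the frequency $n$ are discarded:
\begin{equation}\label{cut}
\partial_tf_n=\one_{(0,n)}\Gamma[g_n]-\A[g_n]f_n,\qquad f_n(0)=f_0\one_{(0,n)},\qquad g_n=Uf_n .
\end{equation}
We write $M_n$ and $N_n$ for the quantities associated with $f_n$.

\subsection{Global existence of the approximated equations}

\begin{lemma}
Problem \eqref{cut} has a nonnegative solution $f_n\in C^1([0,\infty);L^1((0,n)))$. Extended by zero, it is a global $\theta$-solution with $\theta=\one_{(0,n)}$.
\end{lemma}

\begin{proof}
Replace $\Gamma[g_n]$ by $\Gamma[|g_n|]$. Since $U$ and $V$ are bounded on bounded sets, the right-hand side is locally Lipschitz on $L^1((0,n))$, so there is a maximal solution. It is nonnegative by Duhamel's formula, and hence solves \eqref{cut}. It is global by \eqref{mass}.
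\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
We have
\begin{equation}\label{small}
\lim_{\delta\to0}\ \sup_n\int_0^\delta M_n^2\dd t=0 .
\end{equation}
There are a subsequence and a nonnegative $f\in C([0,\infty);L^1_{\rm loc}((0,\infty)))$ with $f(0)=f_0$ such that $g_n(t)\rightharpoonup g(t)$ weakly in $L^1((0,R))$ for all $t\ge0$ and $R>0$.
\end{lemma}

\begin{proof}
By \eqref{mass}, \eqref{lower} and \eqref{loss}, for every $b>0$ and $\delta\le1$,
\[
2\int_0^\delta M_n^2\dd t\le\int\bigl(f_n(0)-f_n(\delta)\bigr)\le\int_b^\infty f_0+m\,\varepsilon(\delta).
\]
Letting $\delta\to0$ and then $b\to\infty$ proves \eqref{small}. Next, for $s<t\le T_0$,
\[
\|f_n(t)-f_n(s)\|_{L^1((0,b))}\le2\int_s^tM_n^2\dd\tau+m\,\varepsilon(t-s).
\]
By \eqref{small} and \eqref{M}, the $f_n$ are thus equicontinuous from $[0,T_0]$ to $L^1((0,b))$.

The entropy density $e(r)=K^{-1}\int_K^{2K}(r-v)_+\dd v$ lies between $(r-2K)_+$ and $(r-K)_+$. Hence \eqref{entropy} gives
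\[
\sup_{n,t}\int\Bigl(f_n(t)-\frac{2K}U\Bigr)_+\le\int\Bigl(f_0-\frac KU\Bigr)_+\longrightarrow0\qquad\text{as }K\to\infty .
\]
So the functions $f_n(t)$ are uniformly integrable on compact subsets of $(0,\infty)$. By the Dunford--Pettis and Arzel\`a--Ascoli theorems and a diagonal argument, a subsequence converges weakly in $L^1_{\rm loc}((0,\infty))$ for every $t$. The limit inherits the moduli of continuity in time. Since $\int_0^\eta g_n\le mU(\eta)$, the weak convergence of $g_n(t)$ extends up to the origin.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{prop:exist}
The function $f$ of Lemma~\ref{lem:compact} is a global strong solution.
\end{proposition}

\begin{proof}
By Fatou's lemma and \eqref{mass}, $\int_0^\infty M^2\le m/2$. Let $\varphi\in C_c^2((0,b))$ and $t>0$. For $n>b$, the function $f_n$ satisfies \eqref{weak}. We split the domain $\{x>y\}$ of the collision term at $x=R$, where $R>\max(b,1)$.

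On $\{y<x<R\}$ the kernel $H_\varphi$ is bounded. For fixed $s$, the functions $x\mapsto\int_0^xH_\varphi(x,y)g_n(s,y)\dd y$ converge pointwise and boundedly on $(0,R)$. By Egorov's theorem and the weak convergence of $g_n(s)$,
\[
\iint_{y<x<R}H_\varphi\,g_ng_n\longrightarrow\iint_{y<x<R}H_\varphi\,gg .
\]
Since $\int_0^Rg_n\le mU(R)$, we may integrate this limit in time by dominated convergence. The same argument applies to any bounded measurable kernel on $(0,R)^2$.

For $x>\max(y,R)$, \eqref{H} and \eqref{V} give $|H_\varphi|\le C+CU'(x)|\varphi(y)|$. Also $\int|\varphi|g_n\le Cm$. By \eqref{M} and \eqref{tail}, for every $\delta>0$,
\begin{align*}
\int_0^t\iint_{x>\max(y,R)}|H_\varphi|\,g_ng_n\dd s&\le C\int_0^tM_n(s)N_n(s,R)\dd s+CR^{-\kappa}\\
&\le C\int_0^\delta M_n^2\dd s+C(1+\delta^{-1/2})R^{-\kappa}.
\end{align*}
By \eqref{small}, the left-hand side tends to $0$ as $R\to\infty$, uniformly in $n$. Restricting to $x<R'$ and letting first $n\to\infty$ and then $R'\to\infty$, we obtain the same smallness for $g$. Thus the integral in \eqref{weak} converges absolutely, and \eqref{weak} passes to the limit.
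\end{proof}

\section{Nonexistence}

In this section $f$ is only assumed to be a weak solution. We set
\[
W(t,r)=\int_r^\infty y^2(1+y)^{(\gamma-3)_+}g(t,y)\dd y,\qquad r\ge0 .
\]
The weight in $W$ dominates $y^2$, and it dominates $y^{\gamma-1}$ for $y\ge1$.

\begin{proposition}\label{prop:key}
Let $\gamma>2$, let $f$ be a weak solution on $[0,T)$, and let $0\le t_1<t_2<T$. If $f(t)\neq0$ for all $t\in[t_1,t_2]$, then $\int_{t_1}^{t_2}W(t,0)\dd t=\infty$.
\end{proposition}

The idea is that low frequencies act on high frequencies as a diffusion with generator $x^\gamma\partial_x^2+2\gamma x^{\gamma-1}\partial_x$. For $\gamma>2$ this diffusion reaches infinity in finite time and produces a tail $g\approx x^{1-\gamma}$, for which $W$ is infinite. Near a Lebesgue point of $W$, the interactions among high frequencies are too weak to remove this tail.

\begin{proof}
We suppose that $W(\cdot,0)\in L^1((t_1,t_2))$ and reach a contradiction in four steps. We say that $g(t)$ \emph{charges} an interval if its integral over that interval is positive.

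\medskip\noindent\textit{Step 1: Spreading of the support.}
Given $0<a<b$, let $\psi(x)=((x-a)(b-x))_+^3$ and $\varphi=\psi/U$. Choose $\delta\in(0,a/2)$ so small that $\psi$ is convex on $(-\infty,a+2\delta]$ and on $[b-2\delta,\infty)$. For $y\le\delta$,
\[
\psi(x+y)+\psi(x-y)-2\psi(x)\ge-Cy^2\psi(x).
\]
Indeed, the left-hand side is nonnegative unless $x\in[a+\delta,b-\delta]$, where $\psi$ has a positive lower bound. Also $V(x,y)-2U(x)\le Cy^2$ for $x\in[a,b]$. Hence $H_\varphi(x,y)\ge-Cy^2\varphi(x)$ for $y\le\delta$ and $x>y$. For $y>\delta$ we have $V(x,y)\varphi(x)\le Cy^{\gamma-1}\varphi(x)$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\int g\varphi\ge-CW(t,0)\int g\varphi+\iint_{x,y>\delta}\psi(x+y)\,gg .
\]
By Gr\"onwall's lemma, $g(t)$ charges $(a,b)$ for all $t\in(t_1,t_2]$ in each of two cases: if $g(t_1)$ charges $(a,b)$, or if $g(t)$ charges $(a/2,b/2)$ for all $t\in(t_1,t_2]$. Now $g(t_1)$ charges some interval $(a_0,2a_0)$. By induction, $g(t)$ charges $(2^ja_0,2^{j+1}a_0)$ for every $j\ge0$. Thus
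\begin{equation}\label{spread}
\int_R^{4R}g(t,x)\dd x>0\qquad\text{for }R\ge a_0,\ t\in(t_1,t_2].
\end{equation}

\medskip\noindent\textit{Step 2: A compactly supported subsolution.}
Put $k=\gamma-2>0$, $p=k+\frac12$, and
\[
\mathcal L=z^\gamma\partial_z^2+(2\gamma z^{\gamma-1}-z)\partial_z,\qquad h(z)=z^{1-2\gamma}\exp(-z^{-k}/k).
\]
Let $u=h'/h=(1-2\gamma)z^{-1}+z^{1-\gamma}$. Since $z^\gamma u+2\gamma z^{\gamma-1}-z=z^{\gamma-1}$, we find
\[
\mathcal Lh=(z^\gamma u'+z^{\gamma-1}u)h=-kh,\qquad\mathcal L\sqrt h=-\Bigl(\frac k2+\frac{z^\gamma u^2}4\Bigr)\sqrt h .
\]
Hence, for $\epsilon>0$, the function $\phi=h-\epsilon\sqrt h$ satisfies
\[
\mathcal L\phi+p\phi=\frac h2+\epsilon\sqrt h\,\Bigl(\frac k2+\frac{z^\gamma u^2}4-p\Bigr).
\]
Because $z^\gamma u^2\to\infty$ as $z\to0$ and as $z\to\infty$, this is positive on $(0,\infty)$ when $\epsilon$ is small. The function $h$ is unimodal and tends to $0$ at both ends. We may thus fix $\epsilon$ so small that also $\{\phi>0\}=(z_-,z_+)$ with $0<4z_-<z_+<\infty$. Let $2\eta>0$ be the minimum of $\mathcal L\phi+p\phi$ on $[z_-,z_+]$.

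Choose a convex $\Theta\in C^2(\mathbb R)$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and is affine on $[\eta/p,\infty)$. For $v\ge0$,
\begin{equation}\label{Theta}
v\Theta'(v)-\Theta(v)=\int_0^v\xi\,\Theta''(\xi)\dd\xi\le\frac\eta p\,\Theta'(v).
\end{equation}
Set $\Phi=\Theta\circ\phi\in C_c^2((0,\infty))$ and $\Phi_\ell(x)=\Phi(x/\ell)$. We claim that there are $\delta\in(0,z_-/2)$ and $\ell_0$ such that, with $z=x/\ell$,
\begin{equation}\label{sub}
H_{\Phi_\ell}(x,y)\ge y^2\ell^k\bigl[z\Phi'(z)-p\Phi(z)\bigr]\qquad\text{for }\ell\ge\ell_0,\ y\le\delta\ell,\ x>y .
\end{equation}

We use \eqref{H2}, noting that $\Phi_\ell(y)=0$. If $z\notin(z_-,z_+)$, the left-hand side of \eqref{sub} is nonnegative and the right-hand side is zero. If $z\in(z_-,z_+)$, the convexity of $\Theta$ gives
\[
H_{\Phi_\ell}(x,y)\ge\ell^\gamma\,\Theta'(\phi(z))\bigl[F(y/\ell)+F(-y/\ell)\bigr],
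\]
where $F(\xi)=\ell^{-\gamma}U(\ell(z+\xi))[\phi(z+\xi)-\phi(z)]$. As $F(0)=0$, the bracket equals $(y/\ell)^2F''(\xi)$ for some $|\xi|\le\delta$. By \eqref{U2}, for $\delta$ small and $\ell$ large, uniformly in $z\in[z_-,z_+]$,
\[
F''(\xi)\ge z^\gamma\phi''(z)+2\gamma z^{\gamma-1}\phi'(z)-\eta\ge z\phi'(z)-p\phi(z)+\eta .
\]
Multiplying by $\Theta'(\phi(z))$ and using \eqref{Theta} proves \eqref{sub}.

\medskip\noindent\textit{Step 3: Choice of the time and of the scale.}
Let $\mu(t)=\int y^2g(t,y)\dd y$. Fix $t_*\in(t_1,t_2)$ with $W(t_*,0)<\infty$ that is a Lebesgue point of $\mu$ and of $W(\cdot,j)$ for every integer $j\ge0$. Then $\mu_*=\mu(t_*)\in(0,\infty)$. For $t<t_*$ define
\begin{gather*}
r(t)=\frac\delta2\bigl(2k\mu_*(t_*-t)\bigr)^{-1/k},\qquad\tilde\mu(t)=\int_0^{r(t)}y^2g(t,y)\dd y,\\
\ell(t)=\Bigl(2k\int_t^{t_*}\tilde\mu(s)\dd s\Bigr)^{-1/k}.
\end{gather*}
We have
\begin{equation}\label{Leb}
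\lim_{\tau\to0}\frac1\tau\int_{t_*-\tau}^{t_*}W(t,r(t))\dd t=0 .
\end{equation}
Indeed, $r(t)\to\infty$, so the upper limit is at most $W(t_*,j)$ for every $j$, and $W(t_*,j)\to0$ as $j\to\infty$. Since $0\le\mu(t)-\tilde\mu(t)\le W(t,r(t))$, it follows that $\ell(t)^{-k}\sim2k\mu_*(t_*-t)$ as $t\uparrow t_*$. We can therefore fix $t_0\in(t_1,t_*)$ such that, on $[t_0,t_*)$,
\[
\ell\ge\max(1,\ell_0),\qquad z_-\ell\ge\max(1,a_0),\qquad1\le\delta\ell/4\le r\le\delta\ell .
\]
On this interval $\ell$ is locally absolutely continuous, and $\dot\ell/\ell=2\tilde\mu\ell^k$.

\medskip\noindent\textit{Step 4: The contradiction.}
Let $J(t)=\int g(t)\Phi_{\ell(t)}$. By \eqref{spread}, $J>0$ on $[t_0,t_*)$. When $\ell$ ranges over a compact subset of $(0,\infty)$, \eqref{H2} and \eqref{V} give, for $x>y$,
\[
|H_{\Phi_\ell}(x,y)|\le C\bigl(y^2\one_K(x)+x^{\gamma-1}\one_K(y)+|H_{\varphi_0}(x,y)|\bigr).
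\]
Here $K\subset(0,\infty)$ is a compact interval, and $\varphi_0\ge0$ is a fixed test function equal to $1$ on the supports of the $\Phi_\ell$. The three terms cover small, intermediate and large $y$. This majorant is integrable against $gg\dd t$ on $[t_1,t_2]$. Hence $J$ is locally absolutely continuous and the chain rule applies:
\[
\dot J=-\frac{\dot\ell}\ell\int g\,z\Phi'(z)\dd x+\iint H_{\Phi_\ell}\,gg,\qquad z=\frac x\ell .
\]
By \eqref{sub}, and since $r<z_-\ell$, the pairs with $\min(x,y)\le r$ contribute at least
\[
2\tilde\mu\ell^k\int g\,[z\Phi'(z)-p\Phi(z)]\dd x=\frac{\dot\ell}\ell\Bigl(\int g\,z\Phi'(z)\dd x-pJ\Bigr).
\]
For the pairs with $x,y>r$ we discard the two nonnegative terms of \eqref{H}. If $x\le z_+\ell$ and $y>r\ge\delta\ell/4$, then
\[
V(x,y)\le C\ell y^{\gamma-1}\le C\ell^ky^2(1+y)^{(\gamma-3)_+}.
\]
In the last step we used $\ell\le\ell^k$ if $\gamma\ge3$, and $y^{\gamma-3}\le C\ell^{\gamma-3}$ if $\gamma<3$. These pairs therefore contribute at least $-C\ell^kW(t,r(t))J$. Altogether,
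\[
\frac{\mathrm d}{\mathrm dt}\log(\ell^pJ)\ge-C\,\frac{W(t,r(t))}{t_*-t}.
\]
By \eqref{Leb}, the integral of the right-hand side over $[t_*-2^{-j},t_*-2^{-j-1}]$ tends to $0$ as $j\to\infty$. Its integral over $[t_0,t]$ is thus $o(\log\ell(t))$ as $t\uparrow t_*$, and so $\ell^pJ\ge c\ell^{-1/4}$. Consequently
\[
W(t,0)\ge c\,\ell^{\gamma-1}J=c\,\ell^{p+\frac12}J\ge c\,\ell^{1/4}\longrightarrow\infty\qquad\text{as }t\uparrow t_* .
\]
This is impossible at a Lebesgue point of $W(\cdot,0)$.
\end{proof}

\begin{proposition}\label{prop:non}
If $\gamma\ge3$, every weak solution vanishes identically.
\end{proposition}

\begin{proof}
Suppose not. By weak continuity, there are $t_1<t_2$ and $0<a<b$ with $\int_a^bg(t)\ge c>0$ on $[t_1,t_2]$. Take $\varphi\in C_c^2((a/4,3b))$ with $\varphi(x)=x$ on $[a/2,2b]$. By \eqref{H2} and \eqref{V},
\begin{align*}
H_\varphi(x,y)&=yV(y,x)\ge U'(a)y^2&&\text{if }x\in[a,b],\ y<a/4,\\
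-H_\varphi(x,y)&=yV(y,x)\ge a^2U'(x)&&\text{if }y\in[a,b],\ x>4b .
\end{align*}
Absolute convergence in \eqref{weak} then implies
\[
\int_{t_1}^{t_2}\Bigl(\int_0^{a/4}y^2g\dd y+\int_{4b}^\infty x^{\gamma-1}g\dd x\Bigr)\dd t<\infty .
\]
Also $\int_{a/4}^{4b}g$ is bounded on $[t_1,t_2]$ by continuity. Since $\gamma\ge3$, we conclude that $W(\cdot,0)\in L^1((t_1,t_2))$. This contradicts Proposition~\ref{prop:key}.
\end{proof}

\section{Convergence to equilibrium}

\begin{proposition}\label{prop:relax}
Statements \textup{(ii)--(iv)} of Theorem~\ref{thm2} hold.
\end{proposition}

\begin{proof}
\textit{Step 1: Decay.} The bound on $M$ is \eqref{M}. By \eqref{mass} and \eqref{mild}, the norms of $\Gamma[g]$ and $\A[g]f$ in $L^1((0,\infty);L^1)$ are at most $m$ and $2m$. Hence $f(t)$ converges in $L^1$ as $t\to\infty$. The limit is zero because $M(t)\to0$.

For $\gamma>1$, \eqref{HL} with $r=1$ shows that $E(t)$ is finite and tends to zero. In Case A, \eqref{HL} reads
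\[
E(t)\le r\Bigl(\frac mt\Bigr)^{1/2}+\frac{4r^{1-\gamma}}{(\gamma-1)^2t},
\]
and $r=(mt)^{-1/(2\gamma)}$ gives \eqref{rate}. (If $m=0$, then $f\equiv0$ by \eqref{mass}.)

\medskip\noindent\textit{Step 2: Optimality.} In Case A, the function $\tilde f(s,x)=\lambda f(\lambda^{-2\gamma}s,\lambda x)$ is a strong solution with the same value of $m$. By \eqref{lower} and \eqref{loss}, $\tilde f(1,x)\ge c\tilde f(0,x)$ for $x\le1$, with $c=c(\gamma,m)>0$. Taking $\lambda=t^{-1/(2\gamma)}$ gives
\[
f(t,x)\ge cf_0(x)\qquad\text{for }x\le\lambda .
\]
Choose $f_0(x)=x^{-1}(\log x)^{-2}\one_{(0,1/2)}(x)$. For large $t$ we get $\int_{\lambda/2}^\lambda f(t)\ge c(\log t)^{-2}$. Multiplying by $(\lambda/2)^\gamma$ and by $(\lambda/2)^{\gamma+1}$ gives the lower bounds for $M$ and $E$.
\end{proof}

\section{Energy cascade and uniqueness}

In this section $\gamma<3$ and $f$ is a global strong solution with $f_0\ne0$. Let $0<s<t$ with $E(s)<\infty$. By Lemma~\ref{lem:flux},
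\begin{equation}\label{Delta}
\lim_{R\to\infty}\int_s^t\Pi(\tau,R)\dd\tau=E(s)-E(t).
\end{equation}

\subsection{Conservation of energy and uniqueness}
The uniqueness proof is a weighted $L^1$ estimate of the kind used for the Smoluchowski equation; see, for instance, \cite{Nor}.

\begin{proposition}\label{prop:unique}
Statements \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm3} hold.
\end{proposition}

\begin{proof}
Put $q=1$ in case (i) and $q=3$ in case (ii), and let $Y(t)=\int(1+x^q)g(t)$. Since $f_0\in L^1$, we have $Y(0)<\infty$.

\medskip\noindent\textit{Step 1: Moments.} In case (i), $Y=M+E$ is nonincreasing. In case (ii), take $\varphi=1+x^3$. For $x>y$,
\begin{align*}
H_\varphi&=-V(y,x)+3xy\bigl[(x+y)U(x+y)-(x-y)U(x-y)\bigr]\\
&\le Cy^2xU(x)\le C\varphi(x)\varphi(y),
\end{align*}
because $\gamma\le2$. By \eqref{trunc}, $H_{\varphi^K}\le C\varphi^K(x)\varphi^K(y)$. By \eqref{test}, the continuous function $Y_K=\int g\varphi^K$ satisfies $Y_K(t)\le Y(0)+C\int_0^tY_K^2$. Letting $K\to\infty$, we see that every strong solution satisfies
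\begin{equation}\label{local}
Y(t)\le2Y(0)\qquad\text{for }t\le(2CY(0))^{-1}.
\end{equation}

\medskip\noindent\textit{Step 2: Conservation.} Suppose that $Y$ is bounded on $[0,t]$. In both cases $y^2U'(x)\le C(1+x^q)(1+y^q)$ for $x>y$. By dominated convergence, the time integral of the right-hand side of \eqref{avg} tends to $0$ as $\Lambda\to\infty$. By \eqref{Delta}, $E$ is constant on $(0,t]$. Fatou's lemma and the monotonicity of $E$ show that the constant is $E(0)$.

\medskip\noindent\textit{Step 3: Uniqueness.} Let $f_1,f_2$ be strong solutions with the same datum, both with bounded $Y$ on $[0,t]$. Put $w=g_1-g_2$ and $G=g_1+g_2$, and let $\Gamma[\cdot,\cdot]$ be the symmetric bilinear form of $\Gamma$. Then
\[
\partial_t|f_1-f_2|\le\Gamma[G,|w|]-\tfrac12\A[G]\,|f_1-f_2|+\tfrac12\A[|w|]\,(f_1+f_2).
\]
Multiply by $U\varphi$, where $\varphi=1$ in case (i) and $\varphi=1+x$ in case (ii). Each term is integrable by \eqref{V} and the bound on $Y$, and we obtain
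\[
\frac{\mathrm d}{\mathrm dt}\int\varphi|w|\le\iint\bigl[H_\varphi(x,y)+2V(y,x)\varphi(y)\bigr]\,|w(x)|\,G(y)\dd x\dd y .
\]
In both cases $H_\varphi\le0$, and
\[
V(y,x)\varphi(y)\le Cy(1+x)^{\gamma-1}(1+y)^{\gamma-1}\varphi(y)\le C\varphi(x)(1+y^q).
\]
Gr\"onwall's lemma gives $w=0$ on $[0,t]$. This proves (i).

For (ii), let $T_*$ be the supremum of the times $t$ such that $Y$ is bounded on $[0,t]$ for the solution $f$. Then $T_*>0$ by \eqref{local}, and $T_*<\infty$ by Step 2 and Theorem~\ref{thm2}(iii). Applying \eqref{local} from the initial time $t<T_*$ gives $Y(t)\ge c/(T_*-t)$. As $M\le M(0)$, the moment $\int x^3g$ blows up at $T_*$. Finally, if another strong solution agrees with $f$ up to a time $t<T_*$, then by \eqref{local} and Step 3 it agrees with $f$ slightly beyond $t$. By continuity in $L^1$, the two agree on $[0,T_*)$.
\end{proof}

\subsection{Instantaneous loss of energy}
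As in \cite{CdC,vD}, conservation forces a rapidly decaying tail. Proposition~\ref{prop:key} then gives the contradiction.

\begin{proposition}\label{prop:strict}
If $2<\gamma<3$, then $E$ is strictly decreasing.
\end{proposition}

\begin{proof}
Otherwise $E$ is a finite constant on some interval $[s,t]$ with $0<s<t$. By \eqref{lower} and \eqref{loss}, there are $0<a<b$ with $\int_a^bg\ge c>0$ on $[s,t]$. Put
\[
D(\tau,R)=E(\tau)-E(\tau,R)=\int(x-R)_+\,g(\tau,x)\dd x .
\]
Let $R\ge\max(b,1)$. For $y\in[a,b]$ and $x>R$, \eqref{HR} gives $-H_{\varphi_R}\ge yV(y,x)\ge cR^{\gamma-2}x$. By Lemma~\ref{lem:flux}, $\partial_\tau D=\Pi\ge cR^{\gamma-2}D$ a.e.\ on $[s,t]$. Hence
\[
D(\tau,R)\le E(s)\exp\bigl(-cR^{\gamma-2}(t-\tau)\bigr).
\]
It follows that $W(\tau,0)=\int x^2g=2\int_0^\infty D(\tau,R)\dd R$ is bounded for $s\le\tau\le(s+t)/2$. This contradicts Proposition~\ref{prop:key}.
\end{proof}

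\subsection{The Kolmogorov--Zakharov law}

\begin{proposition}\label{prop:KZ}
If $1<\gamma<3$, then \eqref{KZ} holds.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{HJ}, \eqref{Delta} and $U(R)\sim R^\gamma$. For the lower bound we may assume $\Delta>0$. Constants below depend only on $U$. The function $\nu(r)=\|N(\cdot,r)\|_{L^2(s,t)}$ is bounded and nonincreasing. By the upper bound, $\nu(r)\le\sqrt\Delta\,r^{-(\gamma+1)/2}$ for large $r$.

For $\Lambda\ge4$, the right-hand side of \eqref{avg} is at most $CX_1X_2$, where
\begin{align*}
X_1&=\int y\min(y,\Lambda)g\dd y\le2\int_0^\infty\min(r,\Lambda)N(\tau,r)\dd r,\\
X_2&=\int_{\Lambda/2}^\infty x^{\gamma-1}g\dd x\le C\int_{\Lambda/4}^\infty r^{\gamma-2}N(\tau,r)\dd r .
\end{align*}
We apply Minkowski's inequality and split the last integral at $r=K\Lambda$, with $K\ge1$. Since $1<\gamma<3$, we get for large $\Lambda$
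\begin{align*}
\|X_1\|_{L^2(s,t)}&\le C\sqrt\Delta\,\Lambda^{\frac{3-\gamma}2},\\
\|X_2\|_{L^2(s,t)}&\le C(K\Lambda)^{\gamma-1}\nu(\Lambda/4)+C\sqrt\Delta\,(K\Lambda)^{\frac{\gamma-3}2}.
\end{align*}
By \eqref{Delta} and \eqref{avg}, for large $\Lambda$,
\[
\frac\Delta2\le CK^{\gamma-1}\sqrt\Delta\,\Lambda^{\frac{\gamma+1}2}\nu(\Lambda/4)+CK^{\frac{\gamma-3}2}\Delta .
\]
Choose $K$ so that the last term is at most $\Delta/4$. Then $\Lambda^{\gamma+1}\nu(\Lambda/4)^2\ge c\Delta$ for all large $\Lambda$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

Theorem~\ref{thm1} consists of Propositions~\ref{prop:exist} and~\ref{prop:non}. Theorem~\ref{thm2} follows from Lemmas~\ref{lem:strong} and~\ref{lem:entropy} and Proposition~\ref{prop:relax}. In Theorem~\ref{thm3}, the monotonicity of $E$ comes from Lemma~\ref{lem:trunc}, and (i)--(iv) are Propositions~\ref{prop:unique}, \ref{prop:strict} and~\ref{prop:KZ}. \qed

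\end{document}
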